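\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\title[Typically Bounding Torsion on Abelian Varieties]{Typically Bounding Torsion on Abelian Varieties With Moduli of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
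\begin{document}

\begin{abstract}
Genao proved that torsion is typically bounded on elliptic curves with $j$-invariant in a fixed number field. We extend this to every dimension and find the exact rate. Consider the $g$-dimensional abelian varieties over number fields whose Galois conjugates lie in at most $d$ isogeny classes, and whose simple factors of dimension at least $2$ each have potentially good reduction at some place of residue characteristic at most $p$. We prove unconditionally that the degrees in which one of them has more than $B$ rational torsion points have upper and lower density of order $(\log B)^{-\eta}(\log\log B)^{-1/2}$, where $\eta=0.08607\ldots$. Removing the reduction hypothesis would prove the torsion conjecture. For semistable abelian varieties over a fixed number field, we show that the torsion conjecture and typical boundedness are equivalent.
\end{abstract}
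\maketitle
\tableofcontents

\section{Introduction}
\subsection{Torsion subgroups in typical degrees}
Let $\FF$ be a family of abelian varieties $A_{/L}$, each given over a number field $L$. Every group $A(L)[\tors]$ is finite by the Mordell--Weil theorem, and for $n\in\Z^+$ we put
\[
T_\FF(n):=\sup\{\#A(L)[\tors]: A_{/L}\in\FF,\ [L:\Q]=n\}.
\]
The \textit{torsion conjecture} predicts that $T_\FF(n)<\infty$ when the members of $\FF$ have a fixed dimension. Merel \cite{Mer96} proved it for elliptic curves. It is open in higher dimension, although it is known for varieties with potentially good reduction at a place of bounded residue characteristic \cite{CX08}.

Write $\overline{\delta}$ and $\underline{\delta}$ for upper and lower asymptotic density. Following Clark, Milosevic and Pollack \cite{CMP18}, torsion is \textit{typically bounded} on $\FF$ if
\[
\lim_{B\to\infty}\overline{\delta}(\{n: T_\FF(n)>B\})=0.
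\]
This fails for the family of all elliptic curves (Theorem 1.7 \cite{CMP18}, due to Najman). It holds for CM elliptic curves \cite{BCP17}, and for CM abelian varieties of any fixed dimension (Theorem 1.6 \cite{CMP18}). Genao removed the hypotheses from a conditional result of \cite{CMP18} and obtained the following.

\begin{theorem*}[Theorem 1 \cite{Gen22}]
Let $F$ be a number field. The elliptic curves $E_{/L}$ with $j(E)\in F$ form a family $\E_F$ on which torsion is typically bounded.
\end{theorem*}

He later extended this to curves geometrically isogenous to members of $\E_F$ \cite{Gen23}. Both papers treat $j$-invariants of fixed degree under an unproved uniformity hypothesis, and \cite{Gen23} asks about the family of $\Q$-curves.

For CM elliptic curves there is also a rate of decay. Set
\[
\eta:=1-\frac{1+\log\log 2}{\log 2}=0.08607\ldots,\qquad
\Lambda(B):=\frac{1}{(\log B)^{\eta}\sqrt{\log\log B}}.
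\]
McNew, Pollack and Pomerance \cite{MPP17} showed that for this family the set $\{n:T_\FF(n)>B\}$ has upper and lower density $(\log B)^{-\eta+o(1)}$.

\subsection{Typically bounding torsion in every dimension}
For $g,d,p\in\Z^+$, let $\A_{g,d,p}$ be the family of $g$-dimensional abelian varieties $A_{/L}$ over number fields such that:
\begin{enumerate}[(a)]
\item the $\Gal(\Qb/\Q)$-conjugates of $A$ lie in at most $d$ isogeny classes over $\Qb$;
\item each simple factor of $A_{/\Qb}$ of dimension at least $2$ has good reduction at some place of $\Qb$ of residue characteristic at most $p$.
\end{enumerate}
Condition (a) holds if $A$ is geometrically isogenous to a variety whose field of moduli has degree at most $d$. Condition (b) is empty for $g=1$. Here is our main theorem.

\begin{theorem}\label{mainThm}
For all $g,d,p\in\Z^+$, torsion is typically bounded on $\A_{g,d,p}$. More precisely, for $B\geq 3$ the upper and lower densities of
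\[
\{n\in\Z^+: T_{\A_{g,d,p}}(n)>B\}
\]
are both $\asymp_{g,d,p}\Lambda(B)$.
\end{theorem}

We have $\E_F\subseteq\A_{1,[F:\Q],2}$, and the $g$-dimensional CM abelian varieties lie in $\A_{g,2^g,2}$. So Theorem \ref{mainThm} contains all of the typical boundedness results above, including the conditional ones, and it covers $\Q$-curves. In higher dimension it applies to any geometric isogeny class. It also applies to the family of all $g$-dimensional varieties with everywhere potentially good reduction and field of moduli of degree at most $d$, for example to abelian surfaces with quaternionic multiplication and moduli of bounded degree. The lower bound comes from powers of $y^2=x^3-x$, so $\Lambda(B)$ is also the exact order for $\E_F$ and for the CM families.

\subsection{Strategy of the proof}
For $n\in\Z^+$, let $P(n)$ be the largest prime $\ell$ with $\ell-1\mid n$. Let $n^*$ be the largest divisor of $n$ with no prime factor exceeding $P(n)$. The algebraic part of Theorem \ref{mainThm} is the next result, whose first assertion is condition P of \cite{Gen22}.

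\begin{theorem}\label{divThm}
There is $c=c(g,d,p)\in\Z^+$ with the following property. Let $A_{/L}\in\A_{g,d,p}$ and $n:=c[L:\Q]$. Then $\ell-1\mid n$ for every prime $\ell$ dividing $\#A(L)[\tors]$, and
\[
\#A(L)[\tors]\leq c\cdot(n^*)^{19g^3}.
\]
\end{theorem}

In Section \ref{SecOrbits} we prove such a statement for a semistable variety over a field with bounded ramification indices, given a bound on its unramified torsion. The degree of the field plays no role there. The structure theorem of Larsen and Pink \cite{LP11} replaces the classification of subgroups of $\GL_2(\F_\ell)$, and inertia groups separate the different primes, as in \cite{Ser13}.

In Section \ref{SecDescent} we descend a simple member of $\A_{g,d,p}$, up to isogeny, to such a field. This adapts constructions of Ribet \cite{Rib94} and Elkies \cite{Elk04}. In Section \ref{SecUnram} we bound its unramified torsion. We compare the determinant of a Galois submodule with Frobenius eigenvalues, an idea of Faltings \cite{Fal83} that is also central to \cite{LV14}. The closest antecedent is the bound of Banwait and Derickx \cite{BD23} for unramified torsion on elliptic curves over fields of bounded degree. Like them we use formal immersions for elliptic curves; for their use with $\Q$-curves, see \cite{Ell04}. Section \ref{SecCount} deduces Theorem \ref{mainThm} using estimates from \cite{MPP17} and \cite{For17}.

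\subsection{An additional result}
We do not know how to remove condition (b). Suppose that $\FF$ is closed under base extension and that $T_\FF(n)=\infty$. Then $T_\FF$ is infinite on all multiples of $n$, so torsion is not typically bounded on $\FF$. Thus Theorem \ref{mainThm} without (b) would imply the torsion conjecture. In the semistable case we prove that this is the only obstruction.

\begin{theorem}\label{ssThm}
Let $\mathcal S$ be a set of $g$-dimensional semistable abelian varieties over a number field $F$ that is closed under $F$-isogeny. Let $\FF$ consist of their base changes to finite extensions of $F$. Then torsion is typically bounded on $\FF$ if and only if $T_\FF(n)<\infty$ for all $n$.
\end{theorem}

\subsection{Definitions and notation}
Number fields are subfields of $\Qb$, and $G_K:=\Gal(\Qb/K)$. Ramification indices are taken over $\Q$. A \textit{place} $v$ is a finite place of $\Qb$, with inertia and decomposition groups $I_v\subseteq D_v\subseteq G_\Q$. If $v$ has residue characteristic $q$, then $\sigma\in D_v$ has \textit{degree} $k\in\Z$ if it induces $x\mapsto x^{q^k}$ on the residue field.

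We write $T_\ell A\subseteq V_\ell A$ for the Tate modules of $A$, so that $A[\ell^\infty]=V_\ell A/T_\ell A$. If $A$ is defined over $K$, then every $G_K$-stable lattice in $V_\ell A$ is the Tate module of a $K$-isogenous variety, and every $G_K$-subquotient of $A[\ell]$ embeds in a $K$-isogenous variety.

\section{Semistable Reduction}
We recall some standard facts, for which see Expos\'e IX \cite{SGA7} and Chapters II--III \cite{FC90}. Let $A_{/K}$ be semistable, let $v$ have residue characteristic $q$, and let $\tilde A_v$ be the identity component of the geometric special fiber. Call a point of $A[\ell^\infty]$ \textit{formal at $v$} if it lies in the formal group at $v$. The formal points are the image of a subspace $V_v^0\subseteq V_\ell A$, which is zero unless $\ell=q$.

At $v$ one has a uniformization $A=G/X_v$. Here $G$ is an extension of an abelian scheme by a torus, with special fiber $\tilde A_v$, and $X_v$ is a lattice with finite unramified Galois action. For every $\ell$ this gives an exact sequence
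\begin{equation}\label{unif}
0\to V_\ell\tilde A_v\to V_\ell A/V_v^0\to X_v\otimes\Q_\ell\to 0,
\end{equation}
where $V_\ell\tilde A_v$ is formed from geometric points. The sequence is compatible with quasi-isogenies and with conjugation by $D_v$. We will use two consequences.
\begin{enumerate}[(S1)]
\item The group $I_v\cap G_K$ acts unipotently on $V_\ell A$ if $\ell\neq q$, and trivially on $V_\ell A/V_v^0$ if $\ell=q$.
\item Let $\sigma\in D_v\cap G_K$ have degree $k>0$. Each eigenvalue of $\sigma$ on $V_\ell A/V_v^0$ is an algebraic integer whose complex absolute values all equal $q^{jk/2}$, for some \textit{weight} $j\in\{0,1,2\}$. If the reduction at $v$ is good, then $j=1$.
\end{enumerate}
To see the second half of (S1), let $x\in G$ represent a point of $A[q^\infty]$ and let $\sigma\in I_v\cap G_K$. Then $\sigma x-x\in G[q^\infty]$ reduces into the torus, which has no points of order $q$ in characteristic $q$.

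The next lemma is also well known.

\begin{lemma}\label{formal}
Suppose that $K$ has ramification index at most $e$ at $v\mid\ell$. Then a point of $A[\ell^\infty]$ that is formal at $v$ and fixed by $I_v\cap G_K$ has order at most $2e$.
\end{lemma}
\begin{proof}
Normalize $v$ by $v(K^\times)=\Z$, and let $v(x)$ be the least valuation of a coordinate of $x$. In the formal group we have $[\ell](X)=\ell f(X)+h(X_1^\ell,\ldots,X_g^\ell)$, with $f(X)=X+\cdots$ and $h(0)=0$. So $v(x)\leq v(\ell)/(\ell-1)$ if $x$ has order $\ell$. Also $v([\ell]x)\geq\min\{v(\ell)+v(x),\ell v(x)\}$ for all $x$. By induction, a point of order $\ell^t$ has $v(x)\leq v(\ell)/(\ell^{t-1}(\ell-1))$. If it is fixed by inertia then $v(x)\geq1$, and so $\ell^t\leq 2e$.
\end{proof}

Call a point of $A[\ell^\infty]$ \textit{unramified} if it is fixed by $I_v\cap G_K$ for all $v\mid\ell$. Let $u(A/K)$ be the supremum of the number of unramified points in $A'[\ell^\infty]$, over all primes $\ell$ and all $A'$ that are $K$-isogenous to $A$.

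\section{Degrees of Torsion Points}\label{SecOrbits}
Throughout this section $A_0$ is a $g$-dimensional abelian variety over a number field $K$, the extension $L/K$ is finite, and $A_{/L}$ is $L$-isogenous to $A_0$.

\subsection{Lattices and prime powers}
The following lemma lets us move within an isogeny class without losing torsion. Its proof is modeled on the construction of the Harder--Narasimhan filtration.

\begin{lemma}\label{lattice}
Let $V$ be a finite-dimensional $\Q_\ell$-vector space, let $\Gamma\subseteq\GL(V)$ be a relatively compact subgroup, and let $\Delta$ be normal in $\Gamma$. For every $\Delta$-stable lattice $T$ there is a $\Gamma$-stable lattice $T'$ with $\#(V/T)^\Delta\leq\#(V/T')^\Delta$.
\end{lemma}
\begin{proof}
Choose a $\Gamma$-stable lattice $T_0$, and $k$ with $\ell^kT_0\subseteq T\subseteq\ell^{-k}T_0$. If $V^\Delta\neq0$, then $(V/T_0)^\Delta$ is infinite and we are done. Otherwise, for each $\Delta$-stable lattice $S$ the set
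\[
S^\sharp:=\{x\in V:(\gamma-1)x\in S\text{ for all }\gamma\in\Delta\}
\]
is a lattice, and $f(S):=[S^\sharp:S]=\#(V/S)^\Delta$. We have $(S_1\cap S_2)^\sharp=S_1^\sharp\cap S_2^\sharp$ and $(S_1+S_2)^\sharp\supseteq S_1^\sharp+S_2^\sharp$. Comparing Haar measures gives
\[
f(S_1+S_2)f(S_1\cap S_2)\geq f(S_1)f(S_2).
\]
There are finitely many $\Delta$-stable lattices between $\ell^kT_0$ and $\ell^{-k}T_0$. By this inequality, those among them that maximize $f$ are closed under sums. They are permuted by $\Gamma$, so the largest one is $\Gamma$-stable.
\end{proof}

\begin{lemma}\label{powers}
Let $b:=\ord_\ell[L:K]$. There is a variety $A'$ that is $K$-isogenous to $A_0$, and a Galois extension $K'/K$ of degree at most $(2\ell)^{8g^2}$, such that
\[
\#A(L)[\ell^\infty]\leq\ell^{2gb}\cdot\#A'(K')[\ell^\infty].
\]
\end{lemma}
\begin{proof}
Put $V:=V_\ell A_0$, and let $\Gamma\supseteq H$ be the images of $G_K$ and $G_L$ in $\GL(V)$. Let $\Gamma_0$ be the kernel of $\Gamma$ on $T_\ell A_0/2\ell\, T_\ell A_0$. It is a normal pro-$\ell$ subgroup, so $[\Gamma_0:H\cap\Gamma_0]$ divides $\ell^b$. Open subgroups of pro-$\ell$ groups are subnormal. Hence $H$ contains the group $\Delta$ generated by the $\ell^b$-th powers in $\Gamma_0$.

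Apply Lemma \ref{lattice} to $T_\ell A$. We obtain a $\Gamma$-stable lattice $T'=T_\ell A'$ with $\#A(L)[\ell^\infty]\leq\#(V/T')^\Delta$. Let $\Gamma'$ be the kernel of $\Gamma_0$ on $T'/2\ell\, T'$, and let $K'$ be its fixed field. For $\gamma\in\Gamma'$ we have $1+\gamma+\cdots+\gamma^{\ell-1}\equiv\ell\pmod{\ell^2}$ in $\End(T')$. By induction, $\gamma^{\ell^b}-1$ is a unit times $\ell^b(\gamma-1)$. Therefore $\ell^b(V/T')^\Delta\subseteq A'(K')$.
\end{proof}

\subsection{Points of prime order}
We will use the following form of Jordan's theorem.

\begin{theorem}[Theorem 0.2 \cite{LP11}]\label{LP}
There is an integer $J=J(g)$ such that every subgroup $\Gamma\subseteq\GL_m(\F_\ell)$ with $m\leq2g$ has normal subgroups $\Gamma_3\subseteq\Gamma_2\subseteq\Gamma_1$ as follows: $[\Gamma:\Gamma_1]\leq J$; the group $\Gamma_1/\Gamma_2$ is a (possibly empty) direct product of finite simple groups of Lie type in characteristic $\ell$; the group $\Gamma_2/\Gamma_3$ is abelian of order prime to $\ell$; and $\Gamma_3$ is an $\ell$-group.
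\end{theorem}

\begin{lemma}\label{primes}
Suppose that $A_0$ is semistable and that the ramification indices of $K$ are at most $e$. There is $c_1=c_1(g,e)\in\Z^+$ with the following property. Let $S$ be a finite set of primes greater than $c_1$. Suppose that for each $\ell\in S$, some simple $G_K$-subquotient $U_\ell$ of $A_0[\ell]$ is ramified at a place above $\ell$ and has a trivial composition factor as a $G_L$-module. Then there are divisors $m_\ell$ of $\ell-1$ with
\[
\ell-1\mid c_1m_\ell\qquad\text{and}\qquad\prod_{\ell\in S}m_\ell\mid[L:K].
\]
\end{lemma}
\begin{proof}
Take $c_1:=2\cdot(2ge)!\cdot J!$.

\textbf{Step 1:} the determinant. Embed $U=U_\ell$ in a variety $K$-isogenous to $A_0$. Choose $v\mid\ell$ such that $I:=I_v\cap G_K$ acts nontrivially on $U$, and let $U^0\subseteq U$ consist of the points that are formal at $v$. By (S1) the group $I$ acts trivially on $U/U^0$, so $U^0\neq0$.

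The group $U^0$ comes from a finite flat group scheme. By Raynaud's theorem (Corollaire 3.4.4 \cite{Ray74}), each of its $I$-composition factors is a line over some $\F_{\ell^r}$, on which $I$ acts by a product of the fundamental characters of level $r$ with exponents in $[0,e]$. The $\F_\ell$-determinant of this factor is the level one fundamental character $\theta\colon I\twoheadrightarrow\F_\ell^\times$, raised to the sum of the exponents. Since $(U^0)^I=0$ by Lemma \ref{formal}, not all exponents vanish. Thus
\begin{equation}\label{detU}
\det U|_I=\theta^t\quad\text{with }1\leq t\leq2ge.
\end{equation}

\textbf{Step 2:} one prime. Apply Theorem \ref{LP} to the image of $G_K$ in $\GL(U)$. Here $\Gamma_3=1$ because $U$ is simple. Let $G_\ell^1\supseteq G_\ell^2$ be the preimages of $\Gamma_1\supseteq\Gamma_2$. Let $N_\ell$ be generated by the groups $I_v\cap G_\ell^1$ for all $v\mid\ell$; it is normal in $G_K$. Let $m_\ell$ be the order of the character $\det U$ on $N_\ell$. Then $m_\ell\mid\ell-1\mid c_1m_\ell$ by \eqref{detU}.

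Decompose $U\otimes\overline{\F}_\ell=\bigoplus_\chi U_\chi$ into eigenspaces for $\Gamma_2$. Each simple factor of $\Gamma_1/\Gamma_2$ has order divisible by $\ell>2g$, so it permutes these eigenspaces trivially. Hence each $\det U_\chi$ is a character of $G^1_\ell$. Since $U$ is simple, $G_K\times\Gal(\overline{\F}_\ell/\F_\ell)$ permutes the $U_\chi$ transitively. So the characters $\det U_\chi$ all have the same order on $N_\ell$. Their product is $\det U$, so this order is a multiple of $m_\ell$.

By hypothesis some $\chi$ is trivial on $G_L\cap G_\ell^2$. We set $\psi_\ell:=\det U_\chi$ for this $\chi$.

\textbf{Step 3:} all primes. Put $G^j:=\bigcap_{\ell\in S}G_\ell^j$, and consider the homomorphism $\psi:=(\psi_\ell)_{\ell\in S}$ on $G^1$. If $\ell'\neq\ell$, then by (S1) the generators of $N_\ell$ act on $U_{\ell'}$ with order a power of $\ell'>J$. So they lie in $G^1_{\ell'}$ and are killed by $\psi_{\ell'}$. It follows that $\psi(G^1)\supseteq\prod_\ell\psi_\ell(N_\ell)$.

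The group $G^1/G^2$ has a normal series whose quotients are normal subgroups of the groups $G^1_\ell/G^2_\ell$. Its composition factors are therefore nonabelian, whence $\psi(G^2)=\psi(G^1)$. Finally, $\psi$ kills $G_L\cap G^2$ and $G^2$ is normal in $G_K$. We conclude that
\[
\prod_{\ell\in S}m_\ell\ \Big|\ \#\psi(G^2)\ \Big|\ [G^2:G_L\cap G^2]\ \Big|\ [L:K].\qedhere
\]
\end{proof}

\subsection{The full torsion subgroup}
\begin{proposition}\label{criterion}
Suppose that $A_0$ is semistable, that the ramification indices of $K$ are at most $e$, and that $u(A_0/K)\leq u$. There is $c_2=c_2(g,e,u)\in\Z^+$ such that the following holds for every positive multiple $n$ of $c_2[L:K]$. Each prime $\ell\mid\#A(L)[\tors]$ satisfies $\ell-1\mid n$, and $\#A(L)[\tors]\leq c_2(n^*)^{19g^3}$.
\end{proposition}
\begin{proof}
Fix $\ell$, take $A'$ and $K'$ from Lemma \ref{powers}, and put $M:=A'(K')[\ell^\infty]$. Let $\ell^t$ be the largest power of $\ell$ not exceeding $2e(2\ell)^{8g^2}$. For $x\in M$, $v\mid\ell$ and $\sigma\in I_v\cap G_K$, the point $\sigma x-x\in M$ is formal at $v$ by (S1). By Lemma \ref{formal} over $K'$, it is killed by $\ell^t$. So $\ell^tM$ is unramified, and $\#M\leq\ell^{2gt}u$. With $b_\ell:=\ord_\ell[L:K]$, we get
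\begin{equation}\label{lpart}
\#A(L)[\ell^\infty]\leq u(2e)^{2g}(2\ell)^{16g^3}\ell^{2gb_\ell}.
\end{equation}

Let $\ell_0>\max\{u,c_1\}$ be large in terms of $g,e,u$. Let $S$ be the set of primes $\ell>\ell_0$ dividing $\#A(L)[\tors]$. The $G_L$-modules $A[\ell]$ and $A_0[\ell]$ have the same composition factors. So for $\ell\in S$, some simple $G_K$-subquotient of $A_0[\ell]$ has a trivial $G_L$-composition factor. This subquotient is ramified above $\ell$ because $\ell>u$. Thus Lemma \ref{primes} applies, and the first assertion holds once $c_1\cdot\ell_0!$ divides $c_2$.

For $\ell\in S$ we have $m_\ell\geq(\ell-1)/c_1$. As $\ell_0$ is large, the right side of \eqref{lpart} is then at most $m_\ell^{17g^3}\ell^{2gb_\ell}$. Therefore
\[
\#A(L)[\tors]\ll_{g,e,u}\Big(\prod_{\ell\in S}m_\ell\Big)^{17g^3}\Big(\prod_{\ell\leq P(n)}\ell^{b_\ell}\Big)^{2g}.
\]
Both products divide $n^*$.
\end{proof}

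\section{Part One of the Proof: Descent up to Isogeny}\label{SecDescent}
In this section and the next, ``bounded'' means bounded in terms of $g,d,p$. Let $A_{/L}\in\A_{g,d,p}$ be geometrically simple, with $A[12]\subseteq A(L)$. Then $A$ is semistable (Expos\'e IX, Proposition 4.7 \cite{SGA7}), and all of its endomorphisms are defined over $L$ \cite{Sil92}. Let $Z$ be the center of $\End^0A:=\End(A)\otimes\Q$. We have $V_\ell A=\bigoplus_{\lambda\mid\ell}V_\lambda$, where $\lambda$ runs over primes of $Z$ and $V_\lambda$ has dimension $h:=2g/[Z:\Q]$ over $Z_\lambda$.

\subsection{An extension of the Galois group}
Let $W$ be the set of pairs $(\sigma,\mu)$ with $\sigma\in G_\Q$ and $\mu\colon{}^\sigma\!A\to A$ a quasi-isogeny over $\Qb$, such that $\mu\circ{}^\sigma\!f=f\circ\mu$ for all $f\in\End^0A$. It is a group under $(\sigma,\mu)(\sigma',\mu')=(\sigma\sigma',\mu\circ{}^\sigma\!\mu')$. It acts $Z_\lambda$-linearly on each $V_\lambda$ by $x\mapsto\mu(\sigma x)$. The kernel of $W\to G_\Q$ is the central subgroup $Z^\times$, and we embed $G_L$ in $W$ by $\sigma\mapsto(\sigma,1)$.

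The stabilizer in $G_\Q$ of the isogeny class of $A$ has index at most $d$, and it acts on the field $Z$. By the Skolem--Noether theorem, the kernel of this action is the image of $W$. So that image is $G_K$ for a subfield $K\subseteq L$ with $[K:\Q]\leq2gd$. The subgroup $Z^\times\times G_L$ has index $[L:K]$ in $W$.

\begin{lemma}\label{eigen}
Let $w=(\sigma,\mu)\in W$, where $\sigma\in D_v$ has degree $k\geq0$. The eigenvalues of $w$ on $V_\ell A/V_v^0$ are algebraic numbers of degree at most $2g$.
\end{lemma}
\begin{proof}
We use \eqref{unif}. On the right-hand term, $w$ acts through an automorphism of $X_v\otimes\Q$. On the left-hand term, it acts through the $q^k$-power Frobenius morphism followed by the reduction of $\mu$. This is an element of $\End(\tilde A_v)\otimes\Q$. On the torus and on the abelian quotient of $\tilde A_v$, it satisfies rational polynomials of degree at most $2g$.
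\end{proof}

We write the $\Q$-vector space $Z^\times\otimes\Q$ additively. Compose the transfer $W\to(Z^\times\times G_L)^{\mathrm{ab}}$ with the projection to $Z^\times$, and divide by $[L:K]$. This gives a homomorphism
\[
\nu\colon W\to Z^\times\otimes\Q
\]
with $\nu(z)=z\otimes1$ for $z\in Z^\times$.

We claim that $\nu(G_L)=0$. Choose coset representatives $w_j=(\sigma_j,\mu_j)$ for $Z^\times\times G_L$, and a finite Galois extension $L_1/K$ containing $L$ over which the $\mu_j$ are defined. Then $w_j^{-1}G_{L_1}w_j=G_{L_1}$ for all $j$, so $\nu(G_{L_1})=0$. The claim follows because the target is torsion-free.

Put $H_1:=\ker\nu$. The group $H_1\cap Z^\times$ consists of roots of unity, so $G_L$ has finite index in $H_1$. The image of $H_1$ in $G_K$ is $G_{K_1}$ for an abelian extension $K_1/K$ inside $L$. We do not bound its degree, but we have the following.

\begin{lemma}\label{ramif}
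The ramification indices of $K_1$ are bounded.
\end{lemma}
\begin{proof}
Let $w\in W$ lie over $\sigma\in I_v\cap G_K$. For some $N\geq1$ we have $w^N=z\tau$ with $z\in Z^\times$ and $\tau\in I_v\cap G_L$. Choose $\lambda$ prime to the residue characteristic of $v$, and let $\alpha$ be an eigenvalue of $w$ on $V_\lambda$. Then $\alpha^N=z$ by (S1), and $k:=[Z(\alpha):Z]\leq2g$ by Lemma \ref{eigen}. The norm $z'\in Z^\times$ of $\alpha$ satisfies $z'^N=z^k$. So $\nu(w^k)=\nu(z')$, and $\sigma^k\in G_{K_1}$.

Thus the inertia groups in $\Gal(K_1/K)$ have exponent dividing $(2g)!$. By local class field theory, each is generated by at most $[K:\Q]+1$ elements.
\end{proof}

\subsection{A semistable model}
For $N\in\Z^+$, let
\[
W(N):=\{w\in W:\ord_\lambda\nu(w)=0\text{ for all }\lambda\mid N\}\supseteq H_1.
\]
We have $h\cdot\ord_\lambda\nu(w)=\ord_\lambda\det(w|V_\lambda)$, since both sides are homomorphisms $W\to\Q$ and they agree on $Z^\times\times G_L$. So $\ord_\lambda\nu(W)\subseteq\frac1h\Z$. By weak approximation in $Z$, the image of $W(N)$ in $G_K$ has index at most $h^{\#\{\lambda\mid N\}}$. If $\ell\mid N$, the image of $W(N)$ in $\GL(V_\ell A)$ is relatively compact, because its finite index subgroup $(Z^\times\cap W(N))\times G_L$ preserves $\oo_ZT_\ell A$.

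Choose $H_1$-stable lattices in all the $V_\ell A$, equal to $T_\ell A$ for almost all $\ell$, and stable under $W(6)$ for $\ell=2,3$. They are the Tate modules of a variety $A_0$ that is $L$-isogenous to $A$. For $(\sigma,\mu)\in H_1$, the map $\mu$ induces an isomorphism ${}^\sigma\!A_0\to A_0$.

Let $H_2$ be the kernel of the action of $H_1$ on $A_0[12]$. It is normal in $W(6)$, and it contains $G_{L'}$ for $L':=L(A_0[12])$. An automorphism of finite order that fixes $A_0[12]$ is trivial, so $H_2\cap Z^\times=1$. Hence $H_2$ maps isomorphically onto $G_{K_2}$ for a field with $K_1\subseteq K_2\subseteq L'$ and $[K_2:K_1]\leq\#\GL_{2g}(\Z/12\Z)$.

In other words, $H_2$ is a Galois descent datum. It gives a model of $A_0$ over $K_2$ on which $G_{K_2}$ acts through $H_2$. This model is $L'$-isogenous to $A$, and it is semistable since its $12$-torsion is rational. By Lemma \ref{ramif}, the ramification indices of $K_2$ are at most some bounded integer $e$.

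\section{Part Two of the Proof: Bounding Unramified Torsion}\label{SecUnram}
We keep the notation of Section \ref{SecDescent}. The first three subsections prove the following.

\begin{proposition}\label{unram}
The number $u(A_0/K_2)$ is bounded.
\end{proposition}

\subsection{Reducing to a free module}
Fix a prime $\ell$, and put $V:=V_\ell A$ and $W':=W(6\ell)$. The image of $W'$ in $G_\Q$ is $G_{K'}$ for a field $K'$ of bounded degree. Let $\Delta$ be generated by the elements of $H_2$ lying over the groups $I_v$ with $v\mid\ell$. It is normal in $W'$. We must bound $\#(V/T)^\Delta$ for every $H_2$-stable lattice $T$.

By Lemma \ref{lattice} we may assume that $T$ is $W'$-stable. Then it is stable under $(\oo_Z\otimes\Z_\ell)^\times$, which is the closure of $Z^\times\cap W'$. The additive span of these units contains $2\oo_Z$, so $[\oo_ZT:T]\leq2^{2g}$. At the cost of this factor we replace $T$ by $\oo_ZT$. Now $T=\bigoplus_\lambda T_\lambda$. Let $A'$ be the variety over $K_2$ whose Tate module is $T$ at $\ell$ and agrees with that of $A_0$ at the other primes.

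Fix $\lambda\mid\ell$, and suppose that $(V_\lambda/T_\lambda)^\Delta$ has an element with annihilator $\lambda^a$, where $a\geq1$. It suffices to show that $\lambda^a$ divides a bounded positive integer. The $\lambda^a$-torsion $M_0$ of this module has the form $\bigoplus_{j=1}^h\oo_Z/\lambda^{a_j}$ with $a=a_1\geq\cdots\geq a_h\geq a_{h+1}:=0$. Choose $i$ with $s_0:=a_i-a_{i+1}\geq a/h$. Then
\[
M_1:=(\lambda^{a_{i+1}}M_0)[\lambda^{s_0}]
\]
is $W'$-stable and free of rank $i$ over $\oo_Z/\lambda^{s_0}$. Put $M:=(2e)!\cdot M_1$. If $M=0$ we are done. Otherwise $M$ is free of rank $i$ over $\oo_Z/\lambda^s$, where $s=s_0-\ord_\lambda((2e)!)\geq1$. \textit{It remains to show that $\lambda^s$ divides a bounded positive integer.}

\subsection{The determinant}
Let $w\in W'$ lie over $D_v$ for some place $v$. Let $\Phi$ be its characteristic polynomial on the $Z_\lambda$-vector space $Q_v:=V_\lambda/(V_\lambda\cap V_v^0)$; its coefficients are integral. The points of $\Phi(w)M_1$ are formal at $v$. They vanish if $v\nmid\ell$, and they are killed by $(2e)!$ if $v\mid\ell$, by Lemma \ref{formal}. So $\Phi(w)M=0$.

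Lift the matrix of $w$ on $M$ to an integral matrix over $Z_\lambda$. Each eigenvalue $\xi$ of the lift has $\ord_\lambda\Phi(\xi)\geq s$, so $\ord_\lambda(\xi-\alpha)\geq s/2g$ for some root $\alpha$ of $\Phi$. Hence there is a product $\beta(w)$ of $i$ eigenvalues of $w$ on $Q_v$, with repetitions allowed, such that
\begin{equation}\label{approx}
\ord_\lambda\big(\det(w|M)-\beta(w)\big)\geq s/2g.
\end{equation}

Let $r(w)$ be the reduction of $\det(w|M)$ modulo $\lambda^{\lceil s/2g\rceil}$. The pair $(\nu,r)$ is a homomorphism from $W'$ to an abelian group. It kills each element of $H_2$ lying over an inertia group $I_v$. For $v\mid\ell$ this holds because $\Delta$ fixes $M$, and for $v\nmid\ell$ it follows from (S1) and \eqref{approx}.

Modulo the image of $Z^\times\cap W'$, the pair $(\nu,r)$ induces a homomorphism $\Theta$ from $G_{K'}$ to an abelian group, with open kernel. Since $[I_v:I_v\cap G_{K_2}]\leq e$, the power $\Theta^{e!}$ is unramified at every finite place.

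We now choose an auxiliary prime $q$. If $g\geq2$, let $q\leq p$ lie below a place of good reduction, as provided by (b). If $g=1$, let $q=3$ when $\ell\neq3$ and $q=5$ when $\ell=3$. Write $q\oo_{K'}=\prod\qq^{e_\qq}$. For each $\qq$ choose a place $v_\qq$ above it, of good reduction if possible, and a Frobenius element $\sigma_\qq\in D_{v_\qq}\cap G_{K'}$. As $q$ is totally positive, Artin reciprocity gives
\[
\prod_\qq\Theta(\sigma_\qq)^{e!\,e_\qq}=1.
\]
The element $\sigma_\qq^{e!\,e_\qq}$ has bounded degree $k_\qq>0$. Lift it to $w_\qq\in W'$. After multiplying one of these lifts by an element of $Z^\times\cap W'$, we have
\begin{equation}\label{recip}
\sum_\qq\nu(w_\qq)=0\qquad\text{and}\qquad\prod_\qq r(w_\qq)=1.
\end{equation}

Put $\beta:=\prod_\qq\beta(w_\qq)$. It has bounded degree by Lemma \ref{eigen}. By \eqref{approx} and \eqref{recip},
\begin{equation}\label{betacong}
\ord_\lambda(\beta-1)\geq s/2g.
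\end{equation}
Choose $N\geq1$ such that $w_\qq^N=z_\qq\tau_\qq$ with $z_\qq\in Z^\times$ and $\tau_\qq\in G_L$, for all $\qq$. By \eqref{recip}, $\prod z_\qq$ is a root of unity, and after enlarging $N$ it is $1$. If $\alpha$ is an eigenvalue of $w_\qq$ on $Q_{v_\qq}$, then $\alpha^N/z_\qq$ is an eigenvalue of $\tau_\qq$; we call its weight the weight of $\alpha$.

The factors $z_\qq$ cancel in $\beta^N$, which is therefore a product of eigenvalues of the $\tau_\qq$. By (S2), $\beta$ is an algebraic integer whose complex absolute values all equal $q^{\omega/2}$. Here $\omega=\sum_\qq k_\qq j_\qq$, where $j_\qq$ is the sum of the weights of the $i$ factors of $\beta(w_\qq)$. In particular $\omega$ is bounded.

If $\omega>0$, then the norm of $\beta-1$ is a bounded nonzero integer. By \eqref{betacong}, $\lambda^s$ divides its $2g$-th power, and we are done. This applies whenever $A$ has good reduction at some place above $q$.

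\subsection{Elliptic curves with multiplicative reduction}
In the remaining case $\omega=0$, $g=1$, and $A$ has multiplicative reduction at every place above $q$. So $A$ has no CM, $Z=\Q$ and $\lambda=\ell\neq q$. If $i=2$, then the Weil pairing gives $\varphi(\ell^s)\leq e$. We may therefore assume that $M$ is cyclic of order $\ell^s$. We will use the following result of Parent, with our choice of $q$.

\begin{theorem}[\S1 \cite{Par99}]\label{Parent}
Let $N$ be a power of $\ell$, and let $J^{\mathrm w}$ be the winding quotient of $J_0(N)$. Then $J^{\mathrm w}(\Q)$ is finite. If $N\geq129(3n)^6$, then the map from the symmetric power $X_0(N)^{(n)}$ to $J^{\mathrm w}$ given by $\sum x_j\mapsto\sum[x_j-\infty]$ is a formal immersion at $n\cdot\infty$ in characteristic $q$.
\end{theorem}

\textbf{Step 1:} a point on $X_0(N)$. At each $v\mid q$ the curve $A'$ is a Tate curve, and the line $V_\ell\tilde A_v$ corresponds to its subgroup $\mu_{\ell^\infty}$. Write $\#(M\cap\mu_{\ell^\infty})=\ell^{t_v}$.

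The element $w_\qq$ has an eigenvalue $\alpha'$ of weight $2$ on this line, and an eigenvalue $\alpha$ of weight $0$ on the quotient. Both are rational $\ell$-adic units, and $\alpha'/\alpha=\pm q^{k_\qq}$. Since $\omega=0$ we have $\beta(w_\qq)=\alpha$, whereas $w_\qq$ acts on $M\cap\mu_{\ell^\infty}$ by $\alpha'$. So \eqref{approx} gives
\[
\min\{t_{v_\qq},s/2\}\leq\ord_\ell(q^{2k_\qq}-1).
\]
Because $M$ is $W'$-stable, $t_v$ depends only on the prime of $K'$ below $v$. Thus either $\ell^s$ is bounded and we are done, or $\ell^t$ is bounded, where $t:=\max_{v\mid q}t_v$. It now suffices to bound $N:=\ell^{s-t}$.

Let $E:=A'/M$, and let $C$ be the subgroup of order $N$ in the cyclic group $A'[\ell^s]/M$. At each $v\mid q$ the image of $\mu_{\ell^s}$ contains $C$, so $C$ is the subgroup $\mu_N$ of the Tate curve $E$. The group $H_1$ preserves $C$ and all Tate modules of $E$. Hence $(E,C)$ defines a point $x\in X_0(N)(K_1)$.

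\textbf{Step 2:} Tate parameters. Put $n:=[K:\Q]\leq2d$ and $m:=[K_1:\Q]$, and fix $v\mid q$. The images $x_1,\ldots,x_m$ of $x$ under the embeddings of $K_1$ all reduce to $\infty$ at $v$. Their coordinates in the usual local parameter at $\infty$ are their Tate parameters $\xi_1,\ldots,\xi_m$.

We claim that at most $n$ of the $\xi_j$ have any given absolute value. For $w=(\sigma,\mu)\in W$, regard $\mu$ as a quasi-isogeny ${}^\sigma\!E\to E$. Then $2\nu(w)=(\deg\mu)\otimes1$, since both sides are homomorphisms and they agree on $\Q^\times\times G_L$. So if $\deg\mu$ is a square, then $\sigma\in G_{K_1}$. Hence two distinct embeddings of $K_1$ that agree on $K$ give curves joined by an isogeny of nonsquare degree.

On the other hand, an isogeny between Tate curves with parameters $\xi,\xi'$ comes from a relation $\xi^a=\xi'^b$ and has degree $ab$. If $|\xi|=|\xi'|$, then $a=b$ and the degree is a square. This proves the claim.

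\textbf{Step 3:} formal immersion. Suppose that $N\geq129(3n)^6$. The completed local ring of $X_0(N)^{(m)}$ over $\Z_q$, at $m\cdot\infty$ in characteristic $q$, is $\Z_q[[y_1,\ldots,y_m]]$. Here the $y_j$ are the elementary symmetric functions of the local parameters. Let $f_1,f_2,\ldots$ be the pullbacks of the coordinates on the formal group of $J^{\mathrm w}$. They have no constant terms.

Setting $y_{n+1}=\cdots=y_m=0$ recovers the map in Theorem \ref{Parent}. By that theorem and Nakayama's lemma, the $f_j$ together with $y_{n+1},\ldots,y_m$ generate the ideal $(y_1,\ldots,y_m)$.

The point $\sum[x_j-\infty]\in J^{\mathrm w}(\Q)$ is torsion and reduces to zero at the odd prime $q$ of good reduction, so it is zero. Thus all $f_j$ vanish at $(\xi_1,\ldots,\xi_m)$. With $\rho:=\max|\xi_j|\in(0,1)$, it follows that
\[
|y_k(\xi_1,\ldots,\xi_m)|\leq\rho^{n+1}\quad\text{for all }k.
\]
Now take $k$ to be the number of $j$ with $|\xi_j|=\rho$. The left side is then $\rho^k$, and $k\leq n$ by Step 2. This is a contradiction. So $N<129(3n)^6$, which completes the proof of Proposition \ref{unram}.\qed

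\subsection{The proof of Theorem \ref{divThm}}
Let $A_{/L}\in\A_{g,d,p}$ be arbitrary. Over $L(A[12])$ it has a filtration by abelian subvarieties with geometrically simple quotients $A_j$, say of dimensions $g_j$. Put $L_j:=L(A[12],A_j[12])$. Then $\#A(L)[\tors]$ divides $\prod_j\#A_j(L_j)[\tors]$.

Each conjugate of $A_j$ is a factor of a conjugate of $A$, so $A_j\in\A_{g_j,gd,p}$. Apply Section \ref{SecDescent} and Proposition \ref{unram} to $A_j$ over $L_j$. They give an extension $L_j'/L_j$ of bounded degree over which Proposition \ref{criterion} applies to $A_j$, with base field $K_2$ and with bounded $e$ and $u$. The degree $[L_j':K_2]$ divides $\#\GL_{2g}(\Z/12\Z)^3\cdot[L:\Q]$. Since $\sum g_j^3\leq g^3$, the theorem follows by multiplying the resulting bounds.\qed

\section{Part Three of the Proof: Counting Degrees}\label{SecCount}
\subsection{The upper bound}
Let $N(x,y):=\#\{n\leq x:P(n)>y\}$. Sharpening a theorem of Erd\H{o}s and Wagstaff \cite{EW80}, Theorem 1.2 \cite{MPP17} gives
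\begin{equation}\label{MPP}
N(x,y)\ll x\Lambda(y)\qquad(y\geq3).
\end{equation}
It is stated there for $x\geq y$, and it is trivial for $x<y$.

By Theorem \ref{divThm}, if $T_{\A_{g,d,p}}(n)>B$ then $(cn)^*>(B/c)^{1/19g^3}$. So the upper bound in Theorem \ref{mainThm} follows from the next lemma.

\begin{lemma}
For $z\geq3$, the number of $n\leq x$ with $n^*>z$ is $\ll x\Lambda(z)$.
\end{lemma}
\begin{proof}
The integers with $P(n)>z$ are covered by \eqref{MPP}. Let $Y=3^{2^j}\leq z$ with $j\geq0$, and consider those $n\leq x$ with $Y<P(n)\leq Y^2$. If a prime power $q^k$ divides $n/(P(n)-1)$, then $P(n/q^k)>Y$. Summing over these $n$, we find that
\[
\sum_n\log n^*\leq N(x,Y)\log Y^2+\sum_{q\leq Y^2}\sum_{k\geq1}N(x/q^k,Y)\log q\ll x\Lambda(Y)\log Y.
\]
The numbers $\Lambda(Y)\log Y$ eventually grow geometrically with $j$, and the integers with $P(n)\leq3$ contribute $O(x)$. So the sum of $\log n^*$ over all $n\leq x$ with $P(n)\leq z$ is $\ll x\Lambda(z)\log z$. At most $O(x\Lambda(z))$ of its terms can exceed $\log z$.
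\end{proof}

\subsection{The lower bound}
Let $E$ be the curve $y^2=x^3-x$. For a prime $\ell\equiv1\pmod4$, it has an endomorphism of degree $\ell$ over $\Q(\sqrt{-1})$. So it has a point of order $\ell$ over a field of degree dividing $2(\ell-1)$, and hence over a field of each degree divisible by $2(\ell-1)$. The base changes of $E^g$ lie in $\A_{g,d,p}$. The following lemma therefore completes the proof of Theorem \ref{mainThm}. Ford \cite{For17} proved its analogue without the congruence condition, and we adapt his second moment argument.

\begin{lemma}
The integers divisible by $(\ell-1)/4$ for some prime $\ell>y$ with $\ell\equiv1\pmod4$ have lower density $\gg\Lambda(y)$.
\end{lemma}
\begin{proof}
We may assume that $y$ is large. Put $z:=y^\vartheta$ for a small absolute constant $\vartheta>0$, and set
\[
k:=\left\lfloor\frac{\log\log y}{\log2}\right\rfloor,\qquad H:=\frac{(\log\log y)^k}{k!}.
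\]
Then $2^k\asymp\log y$, and $H\asymp\Lambda(y)\log y$ by Stirling's formula. Let $m$ range over the squarefree integers up to $z$ with $k$ prime factors. The Sathe--Selberg theorem gives $\sum_m1/m\asymp H$. Let $r$ range over the integers in $(y,y^2]$ with no prime factor up to $z$. Define
\[
R(m,r):=\#\{a\mid m:4ar+1\text{ is prime}\},\qquad S_j:=\sum_{m,r}\frac{R(m,r)^j}{mr}.
\]

The integers whose $y^2$-smooth part equals $mr$ have density $\asymp1/(mr\log y)$. These sets are disjoint for distinct pairs $(m,r)$, and they lie in the set we are counting when $R(m,r)>0$. By Cauchy--Schwarz, the lower density is $\gg S_1^2/(S_2\log y)$. It is thus enough to show that $S_1\gg H$ and $S_2-S_1\ll H$.

Let $X$ be a power of $2$ in $[y^{4/3},y^2]$, and let $a\leq z$. Apply the fundamental lemma of the sieve, with level $y^{1/4}$, to the numbers $(\ell-1)/4a$ for primes $\ell\in(X,2X]$ with $\ell\equiv1\pmod{4a}$. The local density at a prime $q$ is $1/q$ if $q\mid4a$, and $1/(q-1)$ otherwise. So if $\vartheta$ is small, at least
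\[
\frac{c_3X}{a\log^2y}-\mathcal R_a(X)
\]
of these primes have the form $4ar+1$. Here $c_3>0$ is absolute, and $\mathcal R_a(X)$ is the sum over $t\leq y^{1/4}$ of the absolute error in the count of primes in $(X,2X]$ that are $1$ modulo $4at$. The Bombieri--Vinogradov theorem, in its form with divisor weights, gives $\sum_{a\leq z}\mathcal R_a(X)\ll X/\log^{10}y$. For $a\mid m$, each of these primes contributes $1/mr\geq a/mX$ to $S_1$. Summing over $m$, $a$ and $X$, we get $S_1\gg2^kH/\log y\gg H$.

The difference $S_2-S_1$ comes from pairs of divisors $a_1>a_2$ of $m$. Write $a_j=tb_j$ with $t=\gcd(a_1,a_2)$, and $m=tb_1b_2b_3$. By the upper bound sieve (Lemma 4.4 \cite{For17}), the sum of $1/r$ over those $r$ for which $4a_1r+1$ and $4a_2r+1$ are both prime is $\ll\mathfrak S/\log^2y$, where
\[
\mathfrak S:=\Big(\frac t{\varphi(t)}\Big)^2\frac{b_1}{\varphi(b_1)}\cdot\frac{b_2}{\varphi(b_2)}\cdot\frac{b_1-b_2}{\varphi(b_1-b_2)}.
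\]
Consider the sum of $\mathfrak S/tb_1b_2b_3$ over all $t,b_1,b_2,b_3\leq z$ such that $b_1>b_2$ are coprime and $tb_1b_2b_3$ has at most $k$ prime factors, counted with multiplicity. By Lemma 7.1 \cite{For17} it is $\ll(4\log\log z)^k/k!$, provided that $k\leq1.5\log\log z$. This holds for large $y$. Hence $S_2-S_1\ll4^kH/\log^2y\ll H$.
\end{proof}

\section{Semistable Families}
We now prove Theorem \ref{ssThm}. One implication was explained in the introduction, so assume that $T_\FF(n)<\infty$ for all $n$. Constants may depend on $\FF$. Take $c_1$ from Lemma \ref{primes}, with $e=[F:\Q]$.

Let $A\in\mathcal S$, let $\ell$ be a large prime, and suppose that $A(L)[\ell]\neq0$. We claim that either $\ell-1\mid c_1[L:F]$, or $[L:F]$ is a multiple of a divisor of $\#\GL_{2g}(\F_\ell)$ of size $\gg\ell^2$. Some simple $G_F$-subquotient $U$ of $A[\ell]$ contains a nonzero $G_L$-fixed vector $x$. Let $\Gamma$ be the image of $G_F$ in $\GL(U)$.

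\textbf{Case 1:} $U$ is ramified above $\ell$. Then Lemma \ref{primes} gives $\ell-1\mid c_1[L:F]$.

\textbf{Case 2:} $U$ is unramified above $\ell$, and $\ell\nmid\#\Gamma$. By (S1), $U$ is unramified at every finite place. By Theorem \ref{LP}, $\Gamma$ has an abelian normal subgroup of index at most $J$. There are finitely many extensions of $F$ of degree at most $J$ that are unramified at all finite places, and each has a finite narrow class group. So $\#\Gamma$ is bounded. Since $U$ embeds in a member of $\mathcal S$, our assumption on $T_\FF$ bounds $\ell$. Thus this case does not occur for large $\ell$.

\textbf{Case 3:} $\ell\mid\#\Gamma$. The elements of order $\ell$ generate a nontrivial normal subgroup $\Gamma^+$. It has no nonzero fixed vector, because $U$ is simple. Choose $\gamma\in\Gamma$ of order $\ell$ with $\gamma x\neq x$. The polynomial map
\[
t\mapsto\sum_{j<2g}\binom tj(\gamma-1)^jx
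\]
has as its image an irreducible curve $C\subseteq U\otimes\overline{\F}_\ell$ of degree less than $2g$. This curve contains $\ell$ points of the orbit $\Gamma x$.

Suppose that $\Gamma^+$ preserves $C$. The normalization of $C$ is an affine line, on which elements of order $\ell$ act by translations. So $\Gamma^+$ acts on $C$, and hence on its linear span, through an $\ell$-group. It then has a nonzero fixed vector, which is impossible.

Hence some element of order $\ell$ moves $C$, and its powers give $\ell$ distinct curves. Each contains $\ell$ points of $\Gamma x$, and any two meet in at most $4g^2$ points by B\'ezout's theorem. Using $k=\lfloor\ell/4g^2\rfloor$ of them, we get $\#\Gamma x\geq k\ell-2g^2k^2\gg\ell^2$. As $\#\Gamma x$ divides both $[L:F]$ and $\#\GL_{2g}(\F_\ell)$, the claim follows.

The number $\#\GL_{2g}(\F_\ell)$ has $O(\ell^{1/2})$ divisors. By the claim and \eqref{MPP}, the degrees in which a member of $\FF$ has a point of prime order $\ell>y$ have upper density
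\[
\ll\Lambda(y)+\sum_{\ell>y}\ell^{-3/2}.
\]
Given $\epsilon>0$, choose $y$ so that this density is less than $\epsilon/2$. Then choose $b$ so that the integers divisible by $\ell^b$ for some prime $\ell\leq y$ have density less than $\epsilon/2$. In the remaining degrees only the primes $\ell\leq y$ occur. For each of them, Lemma \ref{powers} and the finiteness of $T_\FF$ bound the $\ell$-primary torsion uniformly. This proves Theorem \ref{ssThm}.\qed

\begin{thebibliography}{CMP18}
\bibitem[BD23]{BD23} B.~S. Banwait and M. Derickx, \textit{Towards strong uniformity for isogenies of prime degree}, arXiv:2302.08350.
\bibitem[BCP17]{BCP17} A. Bourdon, P.~L. Clark and P. Pollack, \textit{Anatomy of torsion in the CM case}, Math. Z. 285 (2017).
\bibitem[CMP18]{CMP18} P.~L. Clark, M. Milosevic and P. Pollack, \textit{Typically bounding torsion}, J. Number Theory 192 (2018).
\bibitem[CX08]{CX08} P.~L. Clark and X. Xarles, \textit{Local bounds for torsion points on abelian varieties}, Canad. J. Math. 60 (2008).
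\bibitem[Elk04]{Elk04} N.~D. Elkies, \textit{On elliptic $K$-curves}, in Modular Curves and Abelian Varieties, Progr. Math. 224, Birkh\"auser, 2004.
\bibitem[Ell04]{Ell04} J.~S. Ellenberg, \textit{Galois representations attached to $\Q$-curves and the generalized Fermat equation $A^4+B^2=C^p$}, Amer. J. Math. 126 (2004).
\bibitem[EW80]{EW80} P. Erd\H{o}s and S.~S. Wagstaff, Jr., \textit{The fractional parts of the Bernoulli numbers}, Illinois J. Math. 24 (1980).
\bibitem[Fal83]{Fal83} G. Faltings, \textit{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).
\bibitem[FC90]{FC90} G. Faltings and C.-L. Chai, \textit{Degeneration of Abelian Varieties}, Springer, 1990.
\bibitem[For17]{For17} K. Ford, \textit{Integers divisible by a large shifted prime}, Acta Arith. 178 (2017); numbering as in arXiv:1604.00281.
\bibitem[Gen22]{Gen22} T. Genao, \textit{Typically bounding torsion on elliptic curves with rational $j$-invariant}, arXiv:2102.10417.
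\bibitem[Gen23]{Gen23} T. Genao, \textit{Typically bounding torsion on elliptic curves isogenous to rational $j$-invariant}, arXiv:2112.11566.
\bibitem[LP11]{LP11} M.~J. Larsen and R. Pink, \textit{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. 24 (2011).
\bibitem[LV14]{LV14} E. Larson and D. Vaintrob, \textit{Determinants of subquotients of Galois representations associated with abelian varieties}, J. Inst. Math. Jussieu 13 (2014).
\bibitem[MPP17]{MPP17} N. McNew, P. Pollack and C. Pomerance, \textit{Numbers divisible by a large shifted prime and large torsion subgroups of CM elliptic curves}, Int. Math. Res. Not. (2017).
\bibitem[Mer96]{Mer96} L. Merel, \textit{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996).
\bibitem[Par99]{Par99} P. Parent, \textit{Bornes effectives pour la torsion des courbes elliptiques sur les corps de nombres}, J. Reine Angew. Math. 506 (1999).
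\bibitem[Ray74]{Ray74} M. Raynaud, \textit{Sch\'emas en groupes de type $(p,\ldots,p)$}, Bull. Soc. Math. France 102 (1974).
\bibitem[Rib94]{Rib94} K.~A. Ribet, \textit{Fields of definition of abelian varieties with real multiplication}, Contemp. Math. 174 (1994).
\bibitem[Ser13]{Ser13} J.-P. Serre, \textit{Un crit\`ere d'ind\'ependance pour une famille de repr\'esentations $\ell$-adiques}, Comment. Math. Helv. 88 (2013).
\bibitem[SGA7]{SGA7} A. Grothendieck, \textit{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.
\bibitem[Sil92]{Sil92} A. Silverberg, \textit{Fields of definition for homomorphisms of abelian varieties}, J. Pure Appl. Algebra 77 (1992).
\end{thebibliography}
\end{document}
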